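# A short proof of the Lan–Lu theorems on diameter and spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan and Lu bounded the diameters of graphs with spectral radius at most $3/\sqrt2$. They used these bounds to prove a conjecture of Cioabă, van Dam, Koolen and Lee on the graphs of least spectral radius with given order and diameter. We derive these results, with their equality cases, from one product inequality. The inequality follows by applying AM–GM at each vertex to ratios of Perron vector entries. The only spectral result we assume is the Perron–Frobenius theorem.

## 1. Introduction

Graphs are finite, simple and connected. We write $n$, $D$ and $\rho$ for the order, the diameter and the largest adjacency eigenvalue. A *branch vertex* is a vertex of degree at least 3. A *leg* of length $m$ at $v$ is a path $vv_1\dots v_m$ in which $v_m$ is a leaf and $v_1,\dots,v_{m-1}$ have degree 2. A missing leg counts as a leg of length 0.

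- An *open quipu* is a tree of maximum degree at most 3 whose branch vertices lie on a path.
- A *closed quipu* is a cycle with at most one leg at each vertex.
- A *dagger* consists of a vertex of degree 4 with four legs, at least three of which have length 1.

For $m\ge2$, let $T_m$ be a path of length $m-1$ with two legs of length 1 at one end and two legs of length $m$ at the other. It has order $3m+2$ and diameter $2m$. Let $Q(k;a,b)$ be the cycle $C_{2k}$ with legs of lengths $a,b\ge0$ at two antipodal vertices. It has order $2k+a+b$ and diameter $k+a+b$.

A *minimizer* is a graph of least spectral radius among those with given order and diameter. We prove the following theorems of Lan and Lu [3].

**Theorem 1.** *A tree with $n\ge6$ and $\rho\le3/\sqrt2$ has $D\ge(2n-4)/3$, with equality exactly for the trees $T_m$. Every $T_m$ has $\rho<3/\sqrt2$.*

**Theorem 2.** *A graph that contains a cycle and has $n\ge13$ and $\rho\le 3/\sqrt2$ satisfies*
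$$n/3<D\le(2n-2)/3.$$
*Moreover $D\le(2n-4)/3$, unless the graph is a cycle of length $2m+4$ or $2m+6$ with a single leg of length $m$. The bound $(2n-2)/3$ is attained, and the constant $1/3$ is best possible.*

**Theorem 3.** *Let $D\ge n/2$, and put $k=n-D$ and $e=2D-n$.*

1. *If $D\le(2n-5)/3$, that is, $k\ge e+5$, then $Q(k;\lceil e/2\rceil,\lfloor e/2\rfloor)$ is the unique minimizer.*
2. *If $D=(2n-4)/3$, that is, $k=e+4$, then the minimizers are exactly the graphs $Q(k;a,b)$ with $a+b=e$.*

### Previous work

Woo and Neumaier [7] showed that a graph with $\rho\le3/\sqrt2$ is a quipu or a dagger. Van Dam and Kooij [2] posed the minimizer problem. Cioabă, van Dam, Koolen and Lee [1] conjectured the conclusion of Theorem 3(1) for fixed $e\ge 1$ and large $n$, and proved it for $e\le4$.

The 2011 preprint [3] proves Theorems 1 and 2, stated for quipus. It settles the conjecture by proving Theorem 3(1) for $n\ge13$ and $D\le(2n-7)/3$. As reported in [4], the journal version contains Theorem 3 as stated here, and also treats $D=(2n-3)/3$. Lan and Shi [4] treat $D=(2n-2)/3$. We do not consider these last two diameters.

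The only earlier proof I know is that of Lan and Lu. Their preprint computes characteristic polynomials by transfer matrices, and classifies three families of trees with two branch vertices, each family having sporadic exceptions. It also uses the Woo–Neumaier theorem, the Hoffman–Smith subdivision lemma, two spectral identities of Sun, two lemmas of Wang et al., and an extension of a lemma from [1].

### What is new

The contribution is the proof. The product inequality in Proposition 6 handles all the legs of a quipu at once, wherever they are attached. Theorems 1 and 2 then follow by counting vertices, and Theorem 3 by the convexity of one function. None of the tools just listed is assumed. In particular, Lemma 5 reproves the Woo–Neumaier structure statement.

Our arc labels are a rescaling of the weighted incidence matrices of Lu and Man [5], who also compare labels with the fixed points of the path recursion [6]. The number $Z_m$ below equals $q\,d_m^{(1)}/d_m^{(2)}$ in the notation of [3], where this ratio determines the spectral radii of certain symmetric quipus. The vertex counts, and the idea of keeping only the two longest legs, also follow [3].

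## 2. Labels and structure

For $q>1$ put $\lambda_q=\sqrt q+1/\sqrt q$. This increases from 2 to $\infty$ with $q$, and $\lambda_2=3/\sqrt2$.

Suppose that $\rho(G)\le\lambda_q$, and let $f$ be the positive Perron vector of $G$. Regard each edge as two opposite arcs, and give the arc from $u$ to $v$ the *label*
$$y(uv)=\sqrt q\,\frac{f(u)}{f(v)}.$$
The labels entering any vertex add up to $\sqrt q\,\rho(G)$. Hence
$$y(uv)\,y(vu)=q,\qquad \sum_{u\sim v}y(uv)\le q+1, \tag{1}$$
with equality in the second relation if $\rho(G)=\lambda_q$.

Define $\ell_0=0$ and $\ell_{m+1}=q/(q+1-\ell_m)$. Explicitly,
$$\ell_m=1-\frac{q-1}{q^{m+1}-1},$$
which is strictly increasing in $m$. By (1) and induction on $m$, a leg of length $m$ at $v$ contributes at least $\ell_m$ to the sum at $v$. It contributes exactly $\ell_m$ if $\rho(G)=\lambda_q$. Also by (1), every label is at least $\ell_1=q/(q+1)$.

Call an arc *heavy* if its label exceeds 1.

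**Lemma 4.** *Every arc of a directed path that starts at a branch vertex is heavy. So is every arc of a cycle, in either direction.*

*Proof.* If the arcs entering $v$ other than $wv$ have total label greater than 1, then (1) gives $y(wv)<q$, so $vw$ is heavy. Thus, along a path or cycle, an arc that follows a heavy arc is heavy. Likewise every arc leaving a branch vertex is heavy, since $2\ell_1>1$. Finally, the labels around a directed cycle of length $g$ have product $q^{g/2}>1$. So one of its arcs is heavy, and hence all are. ∎

**Lemma 5** (Woo–Neumaier). *If $\rho(G)\le3/\sqrt2$, then $G$ is an open quipu, a closed quipu or a dagger.*

*Proof.* Take $q=2$. The labels entering a vertex are each at least $2/3$ and have sum at most 3. So all degrees are at most 4, a vertex of degree 4 receives no heavy arc, and no vertex receives three heavy arcs.

Suppose that $G$ has a cycle. Each vertex $v$ on it receives two heavy arcs from the cycle. So $v$ has at most one further neighbour $u$, and $uv$ is not heavy. By Lemma 4, this edge is a bridge, and there is no branch vertex on the side containing $u$. So the edge begins a leg, and $G$ is a closed quipu.

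Suppose that $G$ is a tree. The smallest subtree containing all branch vertices has maximum degree at most 2, since otherwise some vertex would receive three heavy arcs. So $G$ is an open quipu unless it has a vertex of degree 4. Such a vertex receives no heavy arc, so it is the only branch vertex. At most one of its legs is longer than 1, because $2\ell_1+2\ell_2=\frac43+\frac{12}7>3$. So $G$ is a dagger. ∎

## 3. The product inequality

Put $c=q-1$. If $\ell_m<c$, define
$$Z_m=\frac{c+\ell_m}{c-\ell_m}=\frac{q^{m+2}-(2q-1)}{1-(2-q)q^{m+1}}, \tag{2}$$
and otherwise put $Z_m=\infty$. The second form comes from multiplying numerator and denominator by $q^{m+1}-1$, so $Z_m$ is finite exactly when the last denominator is positive. The sequence starts at $Z_0=1$, is nondecreasing, and is strictly increasing while finite. By (2),
$$Z_m<q^{m+2}\qquad\text{if } q\ge2. \tag{3}$$

The *spine* of an open quipu with at least two branch vertices is the shortest path containing all of them. Each end of the spine carries two legs, and each inner vertex carries at most one.

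**Proposition 6.** *Let $q>1$ and $\rho(G)\le\lambda_q$.*

*(a) If $G$ is a closed quipu with cycle length $g$ and leg lengths $m_1,\dots,m_r$, then*
$$q^{g/2}\ge Z_{m_1}\cdots Z_{m_r}.$$
*Equality holds if $\rho(G)=\lambda_q$ and, for each branch vertex, some automorphism exchanges its two neighbours on the cycle.*

*(b) Let $G$ be an open quipu with a spine of length $d$. Let the legs at its two ends have lengths $a\le a'$ and $b\le b'$, and let the other legs have lengths $m_1,\dots,m_r$. Then*
$$q^{d+2}\ge Z_{a-1}Z_{b-1}\,(Z_{m_1}\cdots Z_{m_r})^2.$$
*Equality holds if $\rho(G)=\lambda_q$, $r=0$, $a=a'$ and $b=b'$.*

*Proof.* By Lemma 4, both arcs of every edge of the cycle or spine are heavy, so their labels lie in $(1,q)$. Give such an arc, with label $y$, the positive *weight*
$$W(y)=\frac{q-y}{y-1}.$$
Since $W(y)\,W(q/y)=q$, the product of all the weights is $q^g$ in case (a) and $q^d$ in case (b). We now group the arcs by the vertex they enter.

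Let $v$ be a vertex of the cycle or an inner vertex of the spine, with a leg of length $m\ge0$. Write the labels of the two weighted arcs entering $v$ as $1+\alpha$ and $1+\beta$. Then $\alpha,\beta>0$, and $\alpha+\beta\le c-\ell_m$ by (1). In particular $Z_m$ is finite. By AM–GM, the product of the two weights is
$$\frac{(c-\alpha)(c-\beta)}{\alpha\beta}=1+\frac{c\,(c-\alpha-\beta)}{\alpha\beta}\ \ge\ 1+\frac{4c\,\ell_m}{(c-\ell_m)^2}=Z_m^2. \tag{4}$$

At the end of the spine with legs $a\le a'$, the entering weighted arc has a label $y$ with $1<y\le q+1-2\ell_a$. In particular $q-2\ell_a>0$. Since $W$ is decreasing and $\ell_a=q/(q+1-\ell_{a-1})$,
$$W(y)\ \ge\ \frac{2\ell_a-1}{q-2\ell_a}=\frac{c+\ell_{a-1}}{q\,(c-\ell_{a-1})}=\frac{Z_{a-1}}q. \tag{5}$$
The same holds at the other end with $b$. Multiplying over all vertices gives both inequalities.

Suppose that $\rho(G)=\lambda_q$. Then $\alpha+\beta=c-\ell_m$, so (4) is an equality if $m=0$ or $\alpha=\beta$. Also (5) is an equality if $a=a'$. The equality statements follow, since automorphisms preserve the Perron vector. ∎

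## 4. The diameter bounds

At $q=2$, formula (2) reads
$$Z_m=2^{m+2}-3=2^m t_m,\qquad\text{where } t_m=4-3\cdot2^{-m}.$$
The sequence $t_m$ is increasing, with $t_0=1$, $t_1=5/2$ and $t_2=13/4$.

### Proof of Theorem 1

A dagger has $D=n-3$, which exceeds $(2n-4)/3$ for $n\ge6$. A path, or a tree made of three legs at one vertex, has $D\ge\frac23(n-1)$. By Lemma 5, we may therefore assume that the tree is as in Proposition 6(b), with $a\le b$ and all $m_i\ge1$.

Put $M=\sum m_i$ and $s=d+2-a-b-2M$. Since $n=d+1+a+a'+b+b'+M$ and $D\ge d+a'+b'$,
$$3D-(2n-4)\ge s+(a'-a)+(b'-b).$$
Proposition 6(b) at $q=2$ says that
$$2^{s+2}\ge t_{a-1}t_{b-1}\,(t_{m_1}\cdots t_{m_r})^2.$$

- If $r\ge1$ or $a\ge2$, the right side is at least $25/4$, so $s>0$.
- If $r=0$ and $a=b=1$, then $s=d>0$.
- If $r=0$, $a=1$ and $b\ge2$, the right side is at least $5/2$, so the integer $s$ is at least 0.

Hence $3D\ge2n-4$. Equality forces $r=0$, $a=a'=1$, $b=b'\ge2$ and $d=b-1$, so the tree is $T_b$.

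Conversely, $T_m$ has $3D=2n-4$. If $\rho(T_m)=\lambda_q$ with $q\ge2$, the equality case of Proposition 6(b) gives $q^{m+1}=Z_{m-1}$, contrary to (3). So $\rho(T_m)<3/\sqrt2$. ∎

### Proof of Theorem 2

By Lemma 5 the graph is a closed quipu. Let $g$ be its cycle length, and let $a\ge b\ge0$ be the lengths of its two longest legs. As in every closed quipu,
$$n\ge g+a+b,\qquad D\le\lfloor g/2\rfloor+a+b. \tag{6}$$

*Lower bound.* The legs have total length $n-g$, and $Z_m\ge2^m$ at $q=2$. So Proposition 6(a) gives $g/2\ge n-g$, that is, $g/2\ge n/3$. If $a\ge1$, then $D\ge\lfloor g/2\rfloor+1>n/3$. Otherwise $D=\lfloor n/2\rfloor>n/3$.

*Upper bounds.* Consider the integer $h=2n-3D$. By (6) and Proposition 6(a),
$$h\ge 2g-3\lfloor g/2\rfloor-a-b\ \ge\ g/2-a-b\ \ge\ \log_2(t_at_b).$$

- If $a\le1$, then (6) gives $D\le n/2+1$, so $h\ge n/2-3>3$.
- If $a\ge2$ and $b\ge1$, then $t_at_b\ge65/8>8$, so $h>3$.
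- If $a\ge2$ and $b=0$, then $t_a\ge13/4>2^{3/2}$, so $g\ge2a+4$. For odd $g$ we get $h\ge(g+3)/2-a\ge4$. For even $g$ we get $h\ge g/2-a\ge2$, and $h\ge4$ unless $g\in\{2a+4,\,2a+6\}$.

*Sharpness.* Take a cycle of length $(2m+4)r$ with $r\ge1$ equally spaced legs of length $m\ge1$. This graph properly contains a cycle, so its spectral radius exceeds 2 and equals $\lambda_q$ for some $q>1$. The equality case of Proposition 6(a) gives $q^{m+2}=Z_m$, so $q<2$ by (3).

For $r=1$ we have $n=3m+4$ and $D=2m+2=(2n-2)/3$. In general $n=(3m+4)r$ and $D\le(m+2)r+2m$, so $D/n\to1/3$ as $r=m\to\infty$. ∎

## 5. The minimizers

We first compare the ways of dividing a total length $e$ between two legs. Below, $a,b,i,j$ are nonnegative integers.

**Lemma 7.** *Let $a+b=e\ge1$ and $k\ge e+4$. Define $q>1$ by $\rho(Q(k;a,b))=\lambda_q$. Then $q<2$, and the following hold.*

1. *If $k\ge e+5$ and $|a-b|\le1$, then $Z_iZ_j\ge q^k$ whenever $i+j=e$, with equality only if $\{i,j\}=\{a,b\}$.*
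2. *If $k=e+4$, then $Z_iZ_j=q^k$ whenever $i+j=e$, and $q$ depends only on $e$.*

*Proof.* The graph properly contains a cycle, so $q$ is well defined. Reflection in the two antipodal vertices is an automorphism, so Proposition 6(a) gives
$$Z_aZ_b=q^k.$$
Since $k\ge a+b+4$, (3) forces $q<2$. Put
$$A=(2-q)q,\qquad B=\frac{2q-1}{q^{e+2}},\qquad \psi(x)=\frac{1-Bq^x}{1-Aq^x}.$$
Here $A,B>0$ and $Bq^e<1$, and $Z_i$ is finite exactly when $Aq^i<1$.

If $i+j=e$, the last fraction in (2) has numerator $q^{j+2}(1-Bq^i)$ for $m=j$, and denominator $1-Aq^i$ for $m=i$. Hence, when $Z_i$ and $Z_j$ are finite,
$$Z_iZ_j=q^{e+4}\,\psi(i)\,\psi(j). \tag{7}$$
In particular $\psi(a)\psi(b)=q^{k-e-4}$. Both factors are positive, and both $\psi(a)-1$ and $\psi(b)-1$ have the sign of $A-B$. So $A>B$ if $k\ge e+5$, and $A=B$ if $k=e+4$.

If $A>B$, then
$$\log\psi(x)=\sum_{p\ge1}\frac{A^p-B^p}{p}\,q^{px}$$
is strictly convex on the interval where $Aq^x<1$. So, subject to $i+j=e$, the product $Z_iZ_j$ is least exactly when $|i-j|\le1$. This proves part 1.

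If $A=B$, then $Z_0,\dots,Z_e$ are finite, and (7) gives $Z_iZ_j=q^{e+4}=q^k$. The equation $A=B$ reads
$$q^{e+4}-2q^{e+3}+2q-1=0.$$
By Descartes' rule of signs it has at most three positive roots. These are permuted by $q\mapsto1/q$, so at most one of them exceeds 1. This proves part 2. ∎

### Proof of Theorem 3

Note that $n=2k+e\ge8$ and $D=k+e$. Let $G$ be a minimizer, and let $Q=Q(k;\lceil e/2\rceil,\lfloor e/2\rfloor)$. Then $\rho(G)\le\rho(Q)<3/\sqrt2$. This follows from Lemma 7 if $e\ge1$, and from $\rho(C_{2k})=2$ if $e=0$. By Lemma 5 and Theorem 1, either $G$ is a closed quipu, or $k=e+4$ and $G=T_{e+2}$.

If $e=0$, then $\rho(G)\le2$, so we may apply Proposition 6 with $q=3/2$. Here $\ell_1=3/5>c$, so $Z_m=\infty$ for all $m\ge1$. This excludes $T_2$ and every closed quipu other than the cycle. So $G=Q$.

Now let $e\ge1$ and $\rho(Q)=\lambda_q$. If $G=T_{e+2}$, then Proposition 6(b) and Lemma 7 give
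$$q^{e+3}\ge Z_0Z_{e+1}\ge Z_0Z_e=q^{e+4},$$
which is false. So $G$ is a closed quipu.

Let $g$ be its cycle length, and let $i,j$ be the lengths of its two longest legs. By (6), $g/2\le n-D=k$ and $i+j\ge2D-n=e$. Choose integers $0\le i'\le i$ and $0\le j'\le j$ with $i'+j'=e$. Proposition 6(a) and Lemma 7 give
$$q^k\ \ge\ q^{g/2}\ \ge\ Z_iZ_j\ \ge\ Z_{i'}Z_{j'}\ \ge\ q^k.$$
So equality holds throughout, which gives $g=2k$ and $i+j=e$. There are no other legs, since $n=2k+e$. If both legs have positive length, then $D=k+e$ forces them to be attached at antipodal vertices. Hence $G=Q(k;i,j)$.

If $k\ge e+5$, Lemma 7(1) now gives $G=Q$. If $k=e+4$, Lemma 7(2) shows that all the graphs $Q(k;i,j)$ with $i+j=e$ have the same spectral radius, so all of them are minimizers. ∎
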